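\documentclass{article}
\usepackage{times}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\fM}{\mathfrak M}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\tX}{\tilde X}
\newcommand{\tY}{\tilde Y}
\newcommand{\tW}{\tilde W}
\newcommand{\tM}{\tilde M}
\newcommand{\tb}{\tilde\beta}
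\newcommand{\vp}{\varphi}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Bl}{Bl}

\title{A short proof of the blow-up formula for convex normal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tX$ be the blow-up of a projective manifold $X$ along a submanifold with convex
normal bundle. We give a short proof of Lai's theorem that the twisted genus-$0$
Gromov--Witten invariants of $X$ agree with the corresponding invariants of $\tX$. We prove
it as an equality of virtual classes, without Lai's auxiliary hypotheses. Neither the
degeneration formula nor virtual localization is used. The map between the moduli spaces has
a locally constant degree, and we evaluate this degree by translating a single curve off
the centre. The same translation, done in families, gives Lai's vanishing theorem.
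\end{abstract}

\tableofcontents

\section{Introduction}

Ruan's naturality problems \cite{Ruan} ask how quantum cohomology changes under birational
surgery. The basic case is the blow-up $\pi:\tX\to X$ of a projective manifold along a
closed submanifold $Z$. For $\beta\in H_2(X,\mathbb Z)$, let $\pi^!\beta$ be the lift of
$\beta$ having intersection number zero with each exceptional divisor. One asks whether
\begin{equation}\label{question}
\langle\alpha_1,\dots,\alpha_n\rangle^X_{0,n,\beta}
=\langle\pi^*\alpha_1,\dots,\pi^*\alpha_n\rangle^{\tX}_{0,n,\pi^!\beta}
\qquad\text{for all }\alpha_i\in H^*(X).
\end{equation}
Some hypothesis on $Z$ is necessary \cite[\S4.4]{Lai}. Gathmann \cite{Gat} and Hu
\cite{Hu1,Hu2} established \eqref{question} for various centres of dimension at most two.
Lai \cite{Lai} treated centres of any dimension, using the following notion.

\begin{definition}
A vector bundle $N$ on a manifold $Z$ is \emph{convex} if $H^1(\bP^1,f^*N)=0$ for every
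morphism $f:\bP^1\to Z$.
\end{definition}

Lai assumes that each component of $Z$ either has a convex normal bundle with a globally
generated subbundle of rank at least two (type I), or contains no rational curve (type II).
In both cases $N_{Z/X}$ is convex. His main theorem \cite[Theorem 1.4]{Lai} is therefore
contained in the following statement.

\begin{theorem}\label{main}
Suppose $N_{Z/X}$ is convex. For every vector bundle $V$ on $X$, every invertible
multiplicative characteristic class $\mathbf c$, and all $\alpha_i\in H^*(X)$,
\[
\langle\alpha_1,\dots,\alpha_n\rangle^{X,\mathbf c,V}_{0,n,\beta}
=\langle\pi^*\alpha_1,\dots,\pi^*\alpha_n\rangle^{\tX,\mathbf c,\pi^*V}_{0,n,\pi^!\beta}.
\]
\end{theorem}

We deduce it from an identity in the rational Chow group of $\Mbar_{0,n}(X,\beta)$. Here
$\vp$ composes a stable map with $\pi$ and stabilizes the result.

\begin{theorem}\label{cycle}
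If $N_{Z/X}$ is convex, then
$\vp_*[\Mbar_{0,n}(\tX,\pi^!\beta)]^\vir=[\Mbar_{0,n}(X,\beta)]^\vir$.
\end{theorem}

The contribution of this paper is the proof of these two theorems; the statements are
known. Lai's argument passes through the degeneration formula and compares moduli spaces of
relative stable maps term by term. Manolache \cite[\S5.3]{Man1} gave a short proof of
Theorem~\ref{cycle} for blow-ups that are pulled back transversally from a homogeneous
space, the situation of \cite[Theorem 1.6]{Lai}. Chen and Du \cite{CD} proved
\eqref{question} assuming only that $c_1(N_{Z/X})$ is non-negative on rational curves, and
Lee and Yun \cite{LY} recently proved the identity of Theorem~\ref{cycle} under that
assumption. Both papers apply virtual localization on a master space, which leads to a sum
over decorated graphs. Lee and Yun eliminate the correction terms by estimating the virtual
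dimensions of the fixed loci, and by a further contraction argument for graphs with unstable
vertices. Their hypothesis is weaker than convexity, and our method does not reach it. In
the convex case, the proof below needs no relative stable maps, no torus action and no sum
over graphs.

Our method also gives Lai's second theorem. Let $Z_i$ be the components of $Z$, of
codimensions $r_i\ge2$. Let $E_i$ be the exceptional divisors, and let $e_i$ be the class of
a line in a fibre of $E_i\to Z_i$.

\begin{theorem}\label{vanishing}
Suppose $N_{Z/X}$ is convex, and let $\tb=\pi^!\beta+\sum d_ie_i$ with $\beta\neq0$. Let
$\gamma_1,\dots,\gamma_n\in H^*(\tX)$. Let $I,J$ be disjoint sets of indices of components
of $Z$ such that:
\begin{enumerate}
\item $d_i\neq0$ for $i\in I$;
\item there are distinct markings $m(j)$, $j\in J$, such that the Poincar\'e dual of
$\gamma_{m(j)}$ comes from $H_*(E_j)$.
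\end{enumerate}
Let $A\subset\{1,\dots,n\}$, and let $\alpha_m\in H^*(X)$ be homogeneous, with $\alpha_m=1$
for $m\notin A$. If
\[
\sum_{m\in A}\deg\alpha_m>2\vdim\Mbar_{0,A}(X,\beta)-2\sum_{i\in I\cup J}(r_i-1),
\]
then
$\langle\tau_{k_1}(\pi^*\alpha_1\cdot\gamma_1),\dots,
\tau_{k_n}(\pi^*\alpha_n\cdot\gamma_n)\rangle^{\tX}_{0,n,\tb}=0$ for all $k_m\geq0$.
\end{theorem}

This contains \cite[Theorem 1.7]{Lai}, where the components indexed by $I\cup J$ are of type
I or II, and $r_i-1$ is replaced by a number $\delta_i\le r_i-1$.

The proof of Theorem~\ref{cycle} has two steps. In Section~\ref{sec:degree} we observe that
an embedding $\tX\subset X\times\bP^b$ has convex normal bundle. This gives a pull-back
$\vp^!$ preserving virtual classes, and so attaches to each stable map a rational number,
the degree of $\vp$ over it. The degree is constant in families, and it is $1$ for a curve
missing $Z$. It may be impossible to move a curve off $Z$ inside $X$. In
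Section~\ref{sec:move} we show that this is always possible inside the total space of the
deformation to the normal cone. Theorem~\ref{vanishing} is proved in
Section~\ref{sec:vanish}, on which nothing else depends.

Several of these ideas come from earlier work. The cohomology vanishing behind
Lemma~\ref{convex} is Lai's \cite[\S3.1]{Lai}. So is the idea of translating a curve in
$\bP(N_{Z/X}\oplus\cO)$ by a section of the normal bundle, which he discusses in
\cite[\S4.4]{Lai} but cannot use (see Remark~\ref{why}). Pulling back from a convex ambient
space is Manolache's method \cite{Man1}. The constancy of the degree is her conservation of
number \cite{Man2}, which Qu \cite{Qu} expressed through operational Chow classes of degree
zero. Stable maps to the total space of the deformation to the normal cone are used, with
localization, in \cite{Iri,CD,LY}. We prove each of these ingredients in the form we need,
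and quote only the general facts listed in Section~\ref{sec:prelim}.

\section{Preliminaries and notation}\label{sec:prelim}

We work over $\C$. A manifold is a smooth quasi-projective variety, and an embedding is a
locally closed embedding. Chow groups and cohomology have rational coefficients, while curve
classes are integral. We use intersection theory on Deligne--Mumford stacks as in
\cite{Ful,Vis}. In particular, an integral separated Deligne--Mumford stack of finite type
admits a finite surjection from a variety.

Fix $n$ and write $M(Y,\beta)=\Mbar_{0,n}(Y,\beta)$, with universal curve $\rho$ and
universal map $f$. The twisted invariants of a projective manifold $X$ are \cite{CG}
\[
\langle\alpha_1,\dots,\alpha_n\rangle^{X,\mathbf c,V}_{0,n,\beta}
=\int_{[M(X,\beta)]^\vir}\mathbf c(R\rho_*f^*V)\prod_i\ev_i^*\alpha_i .
\]
If $M(X,\beta)$ is empty, then so are the moduli spaces for $\tX$ in our theorems, so we
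assume it is not. Blowing up a divisor changes nothing, so we assume that all components of
a centre have codimension at least two. The second homology of a blow-up $\tY\to Y$ is then
$H_2(Y,\mathbb Z)\oplus\bigoplus_i\mathbb Ze_i$. Thus a curve class on $\tY$ is determined
by its image in $Y$ and its intersection numbers with the $E_i$.

\medskip\noindent\textbf{Stable maps} \cite{BM,FP,Beh}.
\begin{enumerate}
\item[(S1)] A morphism $p:Y'\to Y$ induces $M(Y',\beta')\to M(Y,p_*\beta')$, provided
$p_*\beta'\neq0$ or $n\geq3$. For a family of stable maps $C'\to Y'$, the composite to $Y$
factors through a contraction $q:C'\to C$ with $Rq_*\cO=\cO$. Hence, for a vector bundle $V$
on $Y$, the complex $R\rho_*f^*V$ pulls back to $R\rho_*f^*p^*V$.
\item[(S2)] If $Y$ is a product of projective spaces, then $M(Y,\beta)$ is smooth and
proper, and its virtual class is its fundamental class.
\item[(S3)] Let $\fM$ be the stack of prestable curves and $\mathfrak C$ its universal
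curve. The virtual class of $M=M(Y,\beta)$ is defined by the obstruction theory
$\bE_M=(R\rho_*f^*T_Y)^\vee\to L_{M/\fM}$. This map is obtained by relative duality from
$f^*\Omega_Y\to L_{\cC/\mathfrak C}=\rho^*L_{M/\fM}$, where $\cC$ is the universal curve
over $M$ \cite[\S6]{BF}.
\end{enumerate}

\noindent\textbf{Virtual pull-backs} \cite[\S\S3--4]{Man1}. Let $u:F\to G$ be a morphism of
Deligne--Mumford stacks with a perfect relative obstruction theory $\bE_u$ of rank $k$.
\begin{enumerate}
\item[(P1)] For every $T\to G$ there is a map $u^!:A_*(T)\to A_{*+k}(F\times_GT)$. These
maps commute with proper push-forward, flat pull-back and other virtual pull-backs, in
particular with Gysin maps.
\item[(P2)] Suppose $F$ and $G$ have perfect obstruction theories over $\fM$, and that a
distinguished triangle $u^*\bE_G\to\bE_F\to\bE_u$ maps, by the three obstruction theories,
to the triangle of cotangent complexes. Then $u^![G]^\vir=[F]^\vir$.
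\item[(P3)] If $F$ and $G$ are smooth, one may take $\bE_u=L_u$. Then $u^![G]=[F]$, and
$u^!$ is flat pull-back on the open set where $u$ is smooth.
\item[(P4)] If $u$ is an embedding and $\bE_u=\cN^\vee[1]$ for a vector bundle $\cN$, then
for integral $T$
\[
u^![T]=\{c(\cN)\cap s(F\times_GT,\,T)\}_{\dim T-\rk\cN},
\]
where $s$ is the Segre class \cite[Proposition 6.1]{Ful}. So $u^!$ depends only on $u$ and
the bundle $\cN$.
\end{enumerate}

We will also need a familiar property of convex bundles.

\begin{lemma}\label{tree}
Let $N$ be convex on $Z$, and let $h:C\to Z$ be a map from a nodal curve of genus $0$. Then
$h^*N$ is globally generated and $H^1(C,h^*N)=0$.
\end{lemma}

\begin{proof}
On each component of $C$, the bundle $h^*N$ is a sum of line bundles of degree $\geq0$,
since a negative summand would have non-zero $H^1$ on a double cover. Starting from any
component, build $C$ by attaching one component $D$ at a time, at a single node $x$. Since
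$H^1(D,h^*N(-x))=0$, at each stage all sections extend and $H^1$ remains zero.
\end{proof}

\section{The blow-down map on moduli spaces}\label{sec:degree}

In this section $Y$ is a manifold, not necessarily compact, and $S\subset Y$ is a closed
submanifold with convex normal bundle. Let $\pi:\tY\to Y$ be the blow-up along $S$. Fix a
curve class $\tb$ on $\tY$ with image $\beta$, and consider
\[
\vp:\tM=M(\tY,\tb)\longrightarrow M=M(Y,\beta).
\]

\subsection{Pulling back the virtual class}

We begin with a standard form of functoriality; compare \cite{KKP} and \cite[\S5]{Man1}.

\begin{lemma}\label{embed}
Let $Y_1\subset Y_2$ be an embedding of manifolds with convex normal bundle $N$, and let
$u:M_1\to M_2$ be the induced embedding of moduli spaces of genus-$0$ stable maps. Then
$\cN=\rho_*f^*N$ is a vector bundle on $M_1$, $u$ has an obstruction theory $\cN^\vee[1]$,
and $u^![M_2]^\vir=[M_1]^\vir$.
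\end{lemma}

\begin{proof}
By Lemma~\ref{tree}, $R\rho_*f^*N=\cN$ is a vector bundle. No stabilization occurs, so the
universal curves satisfy $\cC_1=\cC_2\times_{M_2}M_1$. The chain
$\cC_1\to\cC_2\to\mathfrak C$ maps to the chain $Y_1\to Y_2\to\mathrm{pt}$. This gives a
morphism of transitivity triangles, from
$f^*(\Omega_{Y_2}|_{Y_1}\to\Omega_{Y_1}\to N^\vee[1])$ to the pull-back by $\rho$ of the
bottom row below. Relative duality turns it into a morphism of triangles
\[
\xymatrix{
u^*\bE_{M_2}\ar[r]\ar[d]&\bE_{M_1}\ar[r]\ar[d]&\cN^\vee[1]\ar[d]\\
u^*L_{M_2/\fM}\ar[r]&L_{M_1/\fM}\ar[r]&L_{M_1/M_2}.}
\]
By (S3), the first two vertical arrows are bijective on $h^0$ and surjective on $h^{-1}$.
The long exact sequences show that the third is too. Now apply (P2).
\end{proof}

Since $\pi$ is projective and $Y$ is quasi-projective, we can choose a closed embedding
$\tY\subset Y\times\bP^b$ over $Y$.

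\begin{lemma}\label{convex}
The normal bundle $N'$ of $\tY$ in $Y\times\bP^b$ is convex.
\end{lemma}

\begin{proof}
The bundle $N'$ is the cokernel of $T_{\tY}\to\pi^*T_Y\oplus T_{\bP^b}|_{\tY}$, so there is
an exact sequence
\[
T_{\bP^b}|_{\tY}\longrightarrow N'\longrightarrow Q\longrightarrow0,
\qquad Q=\operatorname{coker}(d\pi).
\]
The sheaf $Q$ is the universal quotient bundle on the exceptional divisor $\bP(N_{S/Y})$,
extended by zero \cite[Lemma 15.4]{Ful}. Let $f:\bP^1\to\tY$. If $f$ lands in the
exceptional divisor, then $f^*Q$ is a quotient of $(\pi f)^*N_{S/Y}$. Otherwise $f^*Q$ has
finite support. Either way $H^1(f^*Q)=0$. Also $H^1(f^*T_{\bP^b})=0$. Both $f^*$ and
$H^1(\bP^1,-)$ are right exact, so $H^1(f^*N')=0$.
\end{proof}

\begin{proposition}\label{pullback}
The map $\vp$ is proper. Put $\nu=\vdim\tM-\vdim M$. For all $T\to M$ there are maps
$\vp^!:A_*(T)\to A_{*+\nu}(\tM\times_MT)$ such that:
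\begin{enumerate}
\item $\vp^!$ commutes with proper push-forward, flat pull-back and Gysin maps;
\item $\vp^![M]^\vir=[\tM]^\vir$;
\item if $\tb=\pi^!\beta$ and the stable map $f\in M(\C)$ misses $S$, then the fibre of
$\vp$ over $f$ is a reduced point $\tilde f$, and $\vp^![f]=[\tilde f]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose an embedding $Y\subset\bP^a$. Let $B$, $M^+$ and $B^+$ be the spaces of stable maps
to $\bP^a$, $Y\times\bP^b$ and $\bP^a\times\bP^b$, in the classes induced by $\tb$. We have
a diagram
\[
\xymatrix{
\tM\ar[r]^{j}\ar[dr]_{\vp}&M^+\ar[r]^{i^+}\ar[d]&B^+\ar[d]^{g}\\
&M\ar[r]^{i}&B.}
\]
The square is Cartesian: by (S1), a family of maps to $\bP^a$ factors through $Y$ exactly
when its stabilization does. As $g$ is proper and $j$ is a closed embedding, $\vp$ is
proper.

Since $B$ and $B^+$ are smooth, $g^!$ is defined by (P3). Lemma~\ref{embed} applies to $j$
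by Lemma~\ref{convex}. It also applies to $i$ and $i^+$, because $N_{Y/\bP^a}$ is a quotient
of $T_{\bP^a}|_Y$. Define
\[
\vp^!=j^!\circ g^!.
\]
Each of $i^!$, $(i^+)^!$, $g^!$, $j^!$ shifts dimensions by the difference of the virtual
dimensions of its source and target, so $\vp^!$ shifts them by $\nu$. Property (1) follows
from (P1).

By (S1), the bundle $\cN$ for $i^+$ is the pull-back of the one for $i$. Hence
$(i^+)^!=i^!$ on $A_*(B^+)$ by (P4), and
\[
g^![M]^\vir=g^!i^![B]=i^!g^![B]=(i^+)^![B^+]=[M^+]^\vir.
\]
Applying $j^!$ gives (2).

For (3), note that $\vp$ is an isomorphism over the open set of maps missing $S$. Write the
lift of $f:C\to Y$ as $\tilde f=(f,h)$, with $h:C\to\bP^b$. Near $\tilde f$ no component is
contracted by $g$, so there $B^+$ is the space of maps from the fibres of the universal
curve of $B$ to $\bP^b$. Thus $g$ is smooth near $\tilde f$, of relative dimension
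$k=h^0(C,h^*T_{\bP^b})$. So, near $\tilde f$, the class $g^![f]$ is the fundamental class of
a smooth variety of dimension $k$, which meets $\tM$ in the reduced point $\tilde f$. Over
$Y\setminus S$ the manifold $\tY$ is a graph, so $\tilde f^*N'=h^*T_{\bP^b}$ and the bundle
$\cN$ for $j$ has rank $k$. Now (P4) gives $j^!g^![f]=[\tilde f]$.
\end{proof}

\subsection{The degree}

Now take $\tb=\pi^!\beta$. Since $K_{\tY}-\pi^*K_Y$ is a combination of exceptional
divisors, $\nu=0$. For an integral $T\to M$, the group $A_{\dim T}(T)$ is spanned by $[T]$.
We can therefore define a rational number $\mu(T)$ by
\[
\vp_*\vp^![T]=\mu(T)\,[T].
\]
In particular, each stable map $f\in M(\C)$ has a \emph{degree} $\mu(f)$.

\begin{proposition}\label{degree}
\mbox{}
\begin{enumerate}
\item If $f$ misses $S$, then $\mu(f)=1$.
\item If $T\to M$ is a morphism from a smooth connected variety, then $\mu(t)=\mu(T)$ for
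every $t\in T(\C)$.
\item If $\mu(f)=1$ for every $f\in M(\C)$, then $\vp_*[\tM]^\vir=[M]^\vir$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is Proposition~\ref{pullback}(3). For (2), apply the Gysin map of
$t\hookrightarrow T$ to the equation defining $\mu(T)$.

For (3), let $\cV\subset M$ be an integral closed substack. Choose a non-empty smooth
connected variety $T$, \'etale over $\cV$. Flat pull-back gives $\mu(\cV)=\mu(T)$, and
$\mu(T)=1$ by (2). Hence $\vp_*\vp^!$ is the identity of $A_*(M)$. Apply it to $[M]^\vir$
and use Proposition~\ref{pullback}(2).
\end{proof}

\section{Virtual birationality by moving curves}\label{sec:move}

\subsection{Deformation to the normal cone}

We return to $Z\subset X$, with $N=N_{Z/X}$ convex. Put
\[
W=\Bl_{Z\times\{0\}}(X\times\A^1).
\]
This is a manifold, projective over $\A^1$. We recall its structure from
\cite[\S5.1]{Ful}. Over $\C^*=\A^1\setminus\{0\}$ it is $X\times\C^*$. The central fibre is
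\[
W_0=\tX\cup_EP,\qquad P=\bP(N\oplus\cO),\quad E=\bP(N),\quad P\setminus E=N.
\]
The strict transform $S=\coprod S_i$ of $Z\times\A^1$ is isomorphic to $Z\times\A^1$. It
meets $W_0$ in the zero section of $N$, so it misses the component $\tX$. Near $S$, its
ideal is $t^{-1}I_Z\cO_W$, where $t$ is the coordinate on $\A^1$. Thus $N_{S/W}$ is the
pull-back of $N$, and is convex. We may therefore apply Section~\ref{sec:degree} to
$Y=W$ and $\tW=\Bl_SW$.

Regard $\beta$ as a class on $W$ through the fibre $W_1=X$. Every stable map to $W$ lies in
a fibre, and the resulting morphism $M(W,\beta)\to\A^1$ is proper. The projection $W\to X$
shows that $H_2(X,\mathbb Z)\to H_2(W,\mathbb Z)$ is injective. So the part of $M(W,\beta)$
over $\C^*$ is $M(X,\beta)\times\C^*$.

\begin{lemma}\label{move}
Let $f:C\to W_0$ be a point of $M(W,\beta)$. There are a vector space $\Lambda$ and a
morphism $\Lambda\to M(W,\beta)$, $s\mapsto f_s$, such that $f_0=f$ and $f_s$ misses $S$ for
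general $s$.
\end{lemma}

\begin{proof}
Divide the irreducible components of $C$ into two subcurves $C'$ and $C''$, possibly empty
or disconnected, with $f(C')\subset P$ and $f(C'')\subset\tX$. Then $f(C'\cap C'')\subset
E$. Let $h:C'\to P\to Z$ be the composite, and put $\Lambda=H^0(C',h^*N)$.

A vector $w\in N_z$ acts on the fibre $P_z$ by the translation
$[v:\lambda]\mapsto[v+\lambda w:\lambda]$, which fixes every point at infinity. For
$s\in\Lambda$, define
\[
f_s(x)=f(x)+s(x)\quad(x\in C'),\qquad\qquad f_s(x)=f(x)\quad(x\in C'').
\]
The two formulas agree on $(C'\cap C'')\times\Lambda$, so they define a morphism
$C\times\Lambda\to W$. The homology class of each component does not depend on $s$. Hence
every $f_s$ is stable of class $\beta$.

The curve $f_s(C'')$ misses $S$. Let $x\in C'$, with $h(x)\in Z_i$. If $f(x)\in E$, then
$f_s(x)\notin S$ for all $s$. Otherwise $f_s(x)\in S$ exactly when $s(x)=-f(x)$. By
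Lemma~\ref{tree}, this equation defines an affine subspace of $\Lambda$ of codimension
$r_i$. As $x$ varies in a curve, we obtain
\begin{equation}\label{codim}
\operatorname{codim}\{s\in\Lambda: f_s\text{ meets }S_i\}\ \geq\ r_i-1\ \geq\ 1.
\end{equation}
So a general $f_s$ meets none of the $S_i$.
\end{proof}

\subsection{Proof of the blow-up formula}

\begin{proof}[Proof of Theorem~\ref{cycle}]
We claim that $\mu(f)=1$ for every point $f$ of $M(W,\beta)$. If $f$ lies over $0\in\A^1$,
then $\mu(f)=\mu(f_s)=1$ for general $s$, by Lemma~\ref{move} and
Proposition~\ref{degree}(1),(2). Otherwise $f$ lies on a curve
$\{f'\}\times\C^*\subset M(X,\beta)\times\C^*$. By properness, the closure of this curve in
$M(W,\beta)$ contains a point over $0$. The closure is the image of a smooth connected
curve, so Proposition~\ref{degree}(2) gives $\mu(f)=1$ again.

Proposition~\ref{degree}(3) now yields
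\[
\vp_*[M(\tW,\pi^!\beta)]^\vir=[M(W,\beta)]^\vir .
\]
Over $\C^*$, this map $\vp$ is the product of $M(\tX,\pi^!\beta)\to M(X,\beta)$ with $\C^*$.
There both virtual classes are products with $[\C^*]$, because
$T_{X\times\C^*}=T_X\oplus\cO$, likewise for $\tX$, and $R\rho_*\cO=\cO$. Gysin restriction
to $1\in\C^*$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $\vp^*\ev_i^*\alpha_i=\ev_i^*\pi^*\alpha_i$, and
$\vp^*\mathbf c(R\rho_*f^*V)=\mathbf c(R\rho_*f^*\pi^*V)$ by (S1). So the integrand for
$\tX$ is the pull-back of the integrand for $X$. Apply Theorem~\ref{cycle} and the
projection formula.
\end{proof}

\subsection{An example and two remarks}

\begin{example}
Let $X$ be a surface, $\Gamma\subset X$ a $(-1)$-curve, and $Z$ a point of $\Gamma$. Every
stable map of class $[\Gamma]$ meets $Z$, so Proposition~\ref{degree}(1) never applies on
$X$ itself. In $W$, the curve $\Gamma$ specializes to the union of its strict transform and
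a line through the origin of $P=\bP^2$. Lemma~\ref{move} replaces that line by a parallel
one.
\end{example}

\begin{remark}\label{why}
Lai's criterion for comparing virtual classes requires a curve missing the centre in the
support of every irreducible component of the virtual normal cone. He points out in
\cite[\S4.4]{Lai} that a translated curve may leave that support, and this is the reason for
his types I and II. Proposition~\ref{degree} allows a curve to move through any connected
family, so the problem does not arise.
\end{remark}

\begin{remark}
Lai's intermediate result \cite[Theorem 1.5]{Lai} is the analogue of Theorem~\ref{cycle} for
the central fibres of Li's moduli spaces of maps to expanded degenerations of $\tW$ and $W$.
It follows by specialization. The virtual classes of those fibres are Gysin restrictions of
classes defined over $\A^1$ \cite{Li}. By Theorem~\ref{cycle}, the difference of the two
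sides vanishes over $\C^*$. It is therefore supported over $0$, and is killed by the Gysin
map of $0\in\A^1$.
\end{remark}

\section{The vanishing theorem}\label{sec:vanish}

To prove Theorem~\ref{vanishing}, we apply the translation of Lemma~\ref{move} to a whole
family of curves and use the full estimate \eqref{codim}. Put
\[
M=\Mbar_{0,A}(W,\beta),\qquad \tM=\Mbar_{0,n}(\tW,\tb),\qquad
v=\vdim\Mbar_{0,A}(X,\beta),\qquad\delta=\sum_{i\in I\cup J}(r_i-1).
\]
Let $\vp:\tM\to M$ blow down and forget the markings outside $A$. Forgetful maps are flat
and proper, and pull back virtual classes to virtual classes \cite{Beh}. So $\vp$ still has
a pull-back $\vp^!$ with properties (1) and (2) of Proposition~\ref{pullback}.

\begin{proof}[Proof of Theorem~\ref{vanishing}]
\textbf{Step 1: extending the insertions.}
Pull back the $\alpha_m$ along $W\to X$, and put
$\alpha=\prod_{m\in A}\ev_m^*\alpha_m\in H^*(M)$. The ideal $I_Z\cO_W=I_S\cdot\cO_W(-P)$
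becomes invertible on $\tW$. This gives a morphism $\tW\to\tX$, which is the identity on the
fibre over $1$. We use it to extend each $\gamma_m$ with $m\notin m(J)$. For $j\in J$, the
class $\gamma_{m(j)}$ is the Gysin image of a class on $E_j$. We extend it as the Gysin
image of the same class on the exceptional divisor $E_j\times\A^1\subset\tW$. Put
$\Theta=\prod_m\psi_m^{k_m}\ev_m^*\gamma_m\in H^*(\tM)$.

Let $\Sigma\subset M$ be the closed locus of maps that meet $S_i$ for all $i\in I\cup J$.
For $i\in I$, every curve of class $\tb$ meets $E_i\times\A^1$. For $j\in J$, the factor
$\ev_{m(j)}^*\gamma_{m(j)}$ comes from cohomology with supports in
$\ev_{m(j)}^{-1}(E_j\times\A^1)$. These factors are distinct, and supports intersect under
cup product. Hence $\Theta$ restricts to zero on $\tM\setminus\vp^{-1}(\Sigma)$.

For a smooth variety $T\to M$, let $c_T\in H^*(T)$ be Poincar\'e dual to the Borel--Moore
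class $\vp_*(\Theta\cap\vp^![T])$. The class $c_T$ is compatible with restriction to open
subsets and to smooth closed subvarieties, by Proposition~\ref{pullback}(1) and
\cite[Chapter 19]{Ful}. In particular, it restricts to zero outside the preimage of
$\Sigma$.

\medskip\noindent\textbf{Step 2: passing to the central fibre.}
For $t\in\A^1$, consider the integral of $\vp^*\alpha\cdot\Theta$ over
$t^![\tM]^\vir=\vp^!t^![M]^\vir$. It does not depend on $t$, since $\tM\to\A^1$ is proper.
For $t=1$ it is the invariant in the theorem, up to a sign from reordering. The class
$0^![M]^\vir$ is a rational combination of $v$-dimensional integral closed substacks $\cV$
of the fibre of $M$ over $0$. It therefore suffices to find, for each such $\cV$, a smooth
projective variety $T$ and a generically finite surjection $T\to\cV$ with
$\int_T\alpha\cdot c_T=0$.

Split the curve over the geometric generic point of $\cV$ into $C'$ and $C''$, as in
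Lemma~\ref{move}, and mark the points of $C'\cap C''$ on both sides. The connected pieces
are stable maps to $P$ and to $\tX$, whose moduli spaces are proper. Taking a finite cover
and resolving, we find a smooth projective variety $T$, with function field finite over that
of $\cV$, over which all the pieces extend to families $\cC'\to P$ and $\cC''\to\tX$. The
matching conditions at the new markings are closed, so they hold over all of $T$. Gluing
gives a generically finite surjection $T\to\cV$.

\medskip\noindent\textbf{Step 3: translating.}
Let $h:\cC'\to Z$ and $\rho':\cC'\to T$ be the projections. By Lemma~\ref{tree},
$\Lambda=\rho'_*h^*N$ is a vector bundle on $T$. The formulas of Lemma~\ref{move} extend
$T\to M$ from the zero section to the total space of $\Lambda$. We have
$\Lambda=\bigoplus_i\Lambda_i$, according to the component $Z_i$ over which a piece of
$\cC'$ lies. Whether $f_s$ meets $S_i$ depends only on the $i$-th summand of $s$. So
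\eqref{codim}, applied in each fibre, shows that the preimage $\Sigma_\Lambda$ of $\Sigma$
has codimension at least $\delta$ in $\Lambda$.

It follows that $H^k(\Lambda)\to H^k(\Lambda\setminus\Sigma_\Lambda)$ is injective for
$k<2\delta$. By Step 1, $c_\Lambda$ has no component of degree less than $2\delta$, and the
same is then true of its restriction $c_T$. Since $\deg\alpha+2\delta>2v=2\dim T$, we
conclude that $\int_T\alpha\cdot c_T=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Beh} K. Behrend, \emph{Gromov--Witten invariants in algebraic geometry},
Invent. Math. 127 (1997), 601--617.
\bibitem{BF} K. Behrend and B. Fantechi, \emph{The intrinsic normal cone},
Invent. Math. 128 (1997), 45--88.
\bibitem{BM} K. Behrend and Yu. Manin, \emph{Stacks of stable maps and Gromov--Witten
invariants}, Duke Math. J. 85 (1996), 1--60.
\bibitem{CD} B. Chen and C.-Y. Du, Theorem 1.3 of the 2023 paper cited as [CD23] in
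\cite{LY}. Our account of it follows \cite[\S1.1]{LY}.
\bibitem{CG} T. Coates and A. Givental, \emph{Quantum Riemann--Roch, Lefschetz and Serre},
Ann. of Math. 165 (2007), 15--53.
\bibitem{Ful} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.
\bibitem{FP} W. Fulton and R. Pandharipande, \emph{Notes on stable maps and quantum
cohomology}, Proc. Sympos. Pure Math. 62, Part 2 (1997), 45--96.
\bibitem{Gat} A. Gathmann, \emph{Gromov--Witten invariants of blow-ups},
J. Algebraic Geom. 10 (2001), 399--432.
\bibitem{Hu1} J. Hu, \emph{Gromov--Witten invariants of blow-ups along points and curves},
Math. Z. 233 (2000), 709--739.
\bibitem{Hu2} J. Hu, \emph{Gromov--Witten invariants of blow-ups along surfaces},
Compositio Math. 125 (2001), 345--352.
\bibitem{Iri} H. Iritani, \emph{Quantum cohomology of blowups}, arXiv:2307.13555.
\bibitem{KKP} B. Kim, A. Kresch and T. Pantev, \emph{Functoriality in intersection theory
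and a conjecture of Cox, Katz, and Lee}, J. Pure Appl. Algebra 179 (2003), 127--136.
\bibitem{Lai} H.-H. Lai, \emph{Gromov--Witten invariants of blow-ups along submanifolds with
convex normal bundles}, Geom. Topol. 13 (2009), 1--48. Numbering follows arXiv:0710.3968.
\bibitem{LY} S. Lee and S. Yun, \emph{Blow-up formulas of Gromov--Witten invariants and
virtual cycles under positivity conditions}, arXiv:2609.14553.
\bibitem{Li} J. Li, \emph{A degeneration formula of GW-invariants},
J. Differential Geom. 60 (2002), 199--293.
\bibitem{Man1} C. Manolache, \emph{Virtual pull-backs},
J. Algebraic Geom. 21 (2012), 201--245.
\bibitem{Man2} C. Manolache, \emph{Virtual push-forwards},
Geom. Topol. 16 (2012), 2003--2036.
\bibitem{Qu} F. Qu, \emph{A remark on virtual pushforward properties in Gromov--Witten
theory}, arXiv:1511.09028.
\bibitem{Ruan} Y. Ruan, \emph{Surgery, quantum cohomology and birational geometry},
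Amer. Math. Soc. Transl. Ser. 2, 196 (1999), 183--198.
\bibitem{Vis} A. Vistoli, \emph{Intersection theory on algebraic stacks and on their moduli
spaces}, Invent. Math. 97 (1989), 613--670.
\end{thebibliography}

\end{document}
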